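# The sharp density bound for zero sets of first-order elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bär proved that, at a zero of order $k$, the zero set of a solution of a smooth first-order elliptic system has upper $(n-2)$-density at most $C(n)k^3$. We prove the bound $k^2$, with constant one in every dimension. It holds even when each zero is weighted by the square of its order, and in this form it is attained for every $n$ and $k$. Without weights it is optimal up to a factor $4$ for $n\ge3$. The system may be overdetermined, and its leading coefficients need only be Dini continuous.

## 1. Introduction

Let $n\ge2$, let $\alpha$ be the volume of the unit ball of $\mathbb R^{n-2}$, and put
$$\Theta^*(S,p)=\limsup_{r\to0}\frac{\mathcal H^{n-2}(S\cap B_r(p))}{\alpha r^{n-2}}.$$

### Known results

Bär [1] studied solutions $\varphi$ of smooth semilinear first-order elliptic systems that respect the zero section. His Main Theorem says that the zeros of finite order lie in countably many smooth submanifolds of codimension two, and that at a zero $p$ of order $k$,
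$$\Theta^*(\{\varphi=0\},p)\le \frac{2^{n-3}n(n-1)}{\alpha}\,k^3 .$$
To my knowledge this bound has not been improved for general systems. More is known for special equations.

* **Smooth scalar equations.** For singular and critical sets of second-order equations, the slicing arguments of Han–Hardt–Lin [7] and of Hardt, M. and T. Hoffmann-Ostenhof and Nadirashvili [9] give local bounds that are quadratic in the order, with a dimensional constant. They use harmonic polynomials and many derivatives of the solution. Finiteness of the measure for higher-order equations is in [8].
* **Rough scalar equations of second order.** Naber–Valtorta [13] (Lipschitz coefficients) and Huang–Jiang [11] (Hölder coefficients) proved Hausdorff and Minkowski bounds $C^{\Lambda^2}$, where $\Lambda$ bounds the doubling index. Jiang–Wang [12] extended this to Dini coefficients, with a further factor depending on $\Lambda$ and the modulus of continuity.
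* **Harmonic functions.** Improving on Shen–Zhuge [14], Foster–Greilhuber–Jiang–Wang [6] bounded the measure of the critical set in a fixed ball by $C(n)\Lambda^2$, with each point weighted by the square of the order of $\nabla u$. Their argument extends to analytic metrics. They note that it seems to fail for smooth ones.
* **Dirac equations.** Borrelli–Wu [3] proved the dimension bound and a stratification under weaker regularity assumptions.

### The new result

Let $\Omega\subset\mathbb R^n$ be open, and let $A_1,\dots,A_n$ be real $N'\times N$ matrix functions on $\Omega$. We assume:

* $\sum_j\xi_jA_j(x)$ is injective for all $x\in\Omega$ and all $\xi\in\mathbb R^n\setminus\{0\}$;
* locally, $|A_j(x)-A_j(y)|\le\omega(|x-y|)$, with $\omega$ nondecreasing and $\int_0^1\omega(t)\,dt/t<\infty$.

Let $0\le V\in L^\kappa_{\rm loc}(\Omega)$, where $n<\kappa<\infty$. A map $\varphi:\Omega\to\mathbb R^N$ is a *solution* if, for some $f$ with $|f|\le V|\varphi|$, one of the following holds:
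$$\text{(N)}\quad \varphi\in W^{1,2}_{\rm loc},\ \ \sum_jA_j\partial_j\varphi=f;\qquad\qquad \text{(D)}\quad \varphi\in L^2_{\rm loc},\ \ \sum_j\partial_j(A_j\varphi)=f .$$

Write $[u]_r=\big(|B_r|^{-1}\int_{B_r}|u|^2\big)^{1/2}$, and define
$$\operatorname{ord}_x\varphi=\sup\{a:\ [\varphi(x+\cdot)]_r=O(r^a)\text{ as }r\to0\},$$
$$Z(\varphi)=\{x:\ 0<\operatorname{ord}_x\varphi<\infty\},\qquad \mu_\varphi(K)=\int_{Z(\varphi)\cap K}(\operatorname{ord}_x\varphi)^2\,d\mathcal H^{n-2}(x).$$
For smooth maps this is the usual order of vanishing. We will see that every solution is continuous and that $Z(\varphi)$ is its set of zeros of finite order.

**Theorem.** *Let $\varphi$ be a solution, let $p\in Z(\varphi)$, and let $k=\operatorname{ord}_p\varphi$.*

**(a)** *The number $k$ is an integer. As $t\to0$, the maps $\varphi_t(y)=t^{-k}\varphi(p+ty)$ converge in $L^2_{\rm loc}$ to a homogeneous polynomial $P\ne0$ of degree $k$. Every point near $p$ has order at most $k$.*

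**(b)** *For every compact $K\subset\mathbb R^n$ we have $\limsup_{t\to0}t^{2-n}\mu_\varphi(p+tK)\le\mu_P(K)$. Moreover,*
$$\boxed{\ \limsup_{r\to0}\frac1{\alpha r^{n-2}}\int_{Z(\varphi)\cap B_r(p)}(\operatorname{ord}_x\varphi)^2\,d\mathcal H^{n-2}(x)\ \le\ k^2.\ }\tag{1}$$

**(c)** *There is a neighbourhood $U$ of $p$ such that $\mu_\varphi(B_r(x))\le C(n)k^2r^{n-2}$ for all balls $B_r(x)\subset U$. The $s$-neighbourhood of $Z(\varphi)\cap U$ has volume $O(s^2)$ as $s\to0$.*

**(d)** *The set $Z(\varphi)$ lies in countably many $(n-2)$-dimensional Lipschitz graphs, and is discrete if $n=2$. If $\varphi$ is smooth, it lies in countably many smooth submanifolds of codimension two.*

**Corollary.** *Under the hypotheses of Bär's Main Theorem, and for any Riemannian metric,*
$$\Theta^*(\{\varphi=0\},p)\le k^2$$
*at every zero $p$ of order $k$. For the Euclidean Dirac operator $d+d^*$, equality in (1) occurs for all $n\ge2$ and $k\ge1$. For $n\ge3$ and every $k\geq 1$, this operator also has a solution with a zero of order $k$ at which $\Theta^*\ge\lfloor (k+1)^2/4\rfloor$.*

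The main new assertions are (b), (c) and the Corollary. As far as I know, (1) is new even for critical sets of scalar equations with Lipschitz coefficients, where the general bound was $C^{k^2}$. Part (a) is a statement of the type proved by Bers [2], and the smooth case of (d) is Bär's statement. The estimates are local: $U$ depends on $\varphi$. They do not give Lin's conjectured bound on a ball of fixed size.

The proof has three steps.

1. The components of a homogeneous polynomial solution have no common factor (§2).
2. Around each point near $p$, a single polynomial approximates $\varphi$ with small relative error at all small scales (§3).
3. When zeros on a generic two-plane collide, the sum of their squared orders is at most the squared order of the limit (§4).

Slicing and Bézout's theorem were used for such problems in [7, 9, 10], and the squared weight appears in [6]. Step 2 uses Campanato's iteration and is related to the quantitative uniqueness of tangent maps in [11–13]. Step 3 replaces the preparation theorem used in [1], and needs no derivatives of $\varphi$.

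## 2. Polynomial solutions

Fix $p\in\Omega$. Put $D=\sum A_j(p)\partial_j$ and $\sigma(\xi)=\sum\xi_jA_j(p)$. The operator $D^*D$ is elliptic, since $\sigma(\xi)^T\sigma(\xi)$ is positive definite for real $\xi\ne0$.

A *homogeneous solution* is a homogeneous polynomial map $Q:\mathbb R^n\to\mathbb R^N$ with $DQ=0$. For any homogeneous polynomial map put
$$\|Q\|=\max\{|Q(z)|:\ z\in\mathbb C^n,\ |z|=1\}.$$

**Lemma 1.** *The components of a nonzero homogeneous solution $Q$ have no nonconstant common factor over $\mathbb C$.*

*Proof.* Their greatest common divisor $q$ can be taken real, and it is homogeneous. Suppose that it has degree $a\ge1$. Write $Q=qR$ and $j=\deg Q$. Since $DQ=0$,
$$D\Big(\tfrac12Q\log(q^2+\varepsilon^2)\Big)=\frac{q^2}{q^2+\varepsilon^2}\,\sigma(\nabla q)R .$$
Let $\varepsilon\to0$. By dominated convergence, the continuous map $v=(q\log|q|)R$ satisfies $Dv=\sigma(\nabla q)R$ in distributions. Hence $D^*Dv$ is a polynomial, and $v$ is smooth on $\mathbb R^n$ by elliptic regularity.

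But if $Q(x)\ne0$, then for $t>0$,
$$v(tx)=t^jv(x)+a\,t^j(\log t)\,Q(x).$$
The $j$-th derivative of this function is unbounded as $t\downarrow0$, a contradiction. ∎

*Remark.* In the 1998 preprint of [1], the nonvanishing of a resultant is inferred from the absence of common real roots. That step requires the absence of common complex roots, which Lemma 1 supplies.

By Lemma 1, the complex zero set of $Q$ has codimension at least two. This has two consequences.

* For almost every real two-dimensional subspace $L$, the map $Q$ has no zero in $L_{\mathbb C}\setminus\{0\}$.
* If $n\geq 3$, then for almost every real three-dimensional subspace $E$, it has finitely many zeros in $\mathbb P(E_{\mathbb C})$.

Indeed, the exceptional subspaces lie in a proper algebraic subset of the complex Grassmannian, and such a subset meets the real Grassmannian in a null set. Real Grassmannians will carry their invariant probability measures.

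Call $L\in G(n,2)$ *$\delta$-good* for $Q$ if $|Q(z)|\ge\delta\|Q\|$ for all unit vectors $z\in L_{\mathbb C}$. This is a closed condition on $(Q,L)$. It is preserved when $Q$ is multiplied by a scalar, and it holds for $Q=0$. A plane is $\delta$-good for a list if it is $\delta$-good for each member.

**Lemma 2.** *Fix $k$. There is a function $\vartheta(\delta)$, tending to $0$ as $\delta\to0$, with the following property. For every list $Q_0,\dots,Q_k$ of homogeneous solutions of degrees $0,\dots,k$, the planes that are not $\delta$-good have measure at most $\vartheta(\delta)$.*

*Proof.* It suffices to treat one degree, with $\|Q\|=1$. If the claim fails, compactness gives $Q_i\to Q$ and $\delta_i\to0$ such that the planes that are not $\delta_i$-good for $Q_i$ have measure bounded below. On each such plane,
$$\min_{z\in L_{\mathbb C},\,|z|=1}|Q(z)|\le\delta_i+\|Q_i-Q\| .$$
The right side tends to zero, while the left side is positive for almost every $L$. This is a contradiction. ∎

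**Lemma 3.** *Let $G$ be a tuple of polynomials of degree at most $d$ on $\mathbb C^2$, or of forms of degree $d$ on $\mathbb{CP}^2$, with finitely many common zeros. Then $\sum_y(\operatorname{ord}_yG)^2\le d^2$.*

*Proof.* Choose $g_1\ne0$ in the span of the components. No irreducible factor of $g_1$ divides all components, so a generic $g_2$ in the span is coprime to $g_1$. Their intersection multiplicity at $y$ is at least $\operatorname{ord}_yg_1\cdot\operatorname{ord}_yg_2\ge(\operatorname{ord}_yG)^2$. Apply Bézout's theorem. ∎

## 3. One polynomial at all scales

Fix an integer $m\ge0$. By equivalence of norms and scaling, there is $c\in(0,1]$ such that
$$c\sum_{j=0}^m\|b_j\|r^j\le\Big[\sum_{j=0}^m b_j\Big]_r\le\sum_{j=0}^m\|b_j\|r^j\tag{2}$$
for all homogeneous polynomial maps $b_j$ of degree $j$.

**Definition.** An *$\varepsilon$-expansion* of a map $u$ at $x$, of degree $m$ and radius $\rho$, is a list $Q_0,\dots,Q_m$ of homogeneous solutions of degrees $0,\dots,m$, not all zero, such that
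$$\Big[u(x+\cdot)-\sum_jQ_j\Big]_r\le\varepsilon H(r)\quad\text{for all }0<r\le\rho,\qquad H(r):=\sum_j\|Q_j\|r^j .$$

We always take $\varepsilon\le c/2$. Then
$$\tfrac c2H(r)\le[u(x+\cdot)]_r\le2H(r),\qquad \operatorname{ord}_xu=\min\{j:Q_j\ne0\}.\tag{3}$$
Under a rescaling $u\mapsto u(x_0+s\,\cdot)/h$, an $\varepsilon$-expansion $(Q_j)$ of radius $\rho$ becomes the $\varepsilon$-expansion $(s^jQ_j/h)$ of radius $\rho/s$. Its good planes do not change.

**Proposition 4.** *Every solution $\varphi$ has a continuous representative. If $k=\operatorname{ord}_p\varphi<\infty$, then part (a) of the Theorem holds, and $DP=0$. Moreover, there is $\varepsilon(t)\to0$ such that, for small $t$, the map $\varphi_t$ has an $\varepsilon(t)$-expansion of degree $k$ and radius $1$ at every point of $\overline B_1$.*

*Proof.* Below, $x$ is close to $p$ and all radii are small. Constants may depend on $m$ and on the equation near $p$, but not on $x$ or the radii. Put $\eta(r)=\omega(r)+r^{1-n/\kappa}$ and $D_x=\sum A_j(x)\partial_j$.

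**Step 1: freezing the coefficients.** The map $u(y)=\varphi(x+ry)$ solves an equation of the same type on $B_1$. Its coefficients $\tilde A_j$ satisfy $|\tilde A_j-A_j(x)|\le\omega(r)$. Its right side satisfies $|\tilde f|\le\tilde V|u|$, with $\|\tilde V\|_{L^\kappa}\le C\eta(r)$. We claim that
$$\|D_xu\|_{H^{-1}(B_{1/2})}\le C\eta(r)[u]_1.\tag{4}$$

Since $\kappa>n$, we have $H_0^1(B_1)\subset L^{2\kappa/(\kappa-2)}(B_1)$. In case (D), the claim follows from this embedding, Hölder's inequality and the identity
$$D_xu=\sum_j\partial_j\big((A_j(x)-\tilde A_j)u\big)+\tilde f.$$

In case (N), take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Plancherel's theorem, injectivity of the symbol and the same embedding give
$$\|\chi u\|_{H^1}\le C\|D_x(\chi u)\|_{L^2}\le C\eta(r)\|\chi u\|_{H^1}+C[u]_1 .$$
Thus $\|\chi u\|_{H^1}\le C[u]_1$ for small $r$. The equation now gives $\|D_xu\|_{L^2(B_{1/2})}\le C\eta(r)[u]_1$, which implies (4).

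By (4), we can write $D_xu=g:=g_0+\sum\partial_jg_j$ on $B_{1/2}$, with $\|g_j\|_{L^2}\le C\eta(r)[u]_1$. Extend the $g_j$ by zero to the torus $(\mathbb R/2\pi\mathbb Z)^n$. Since $D_x^*g$ has mean zero, Fourier series give a solution of $D_x^*D_xw=D_x^*g$ with $\|w\|_{L^2}\le C\|g\|_{H^{-1}}$. Hence $h=u-w$ satisfies
$$D_x^*D_xh=0\ \text{ in }B_{1/2},\qquad [u-h]_{1/2}\le C\eta(r)[u]_1.\tag{5}$$

**Step 2: decay of the error.** Let $T_r$ be the $L^2(B_r)$-projection of $\varphi(x+\cdot)$ onto polynomial maps of degree at most $m$. Put
$$M(r)=[\varphi(x+\cdot)]_r,\qquad E(r)=[\varphi(x+\cdot)-T_r]_r.$$
The derivatives of $h$ of order $m+1$ solve the system in (5), and they equal those of $h-T_r(r\,\cdot)$. Interior estimates for constant-coefficient elliptic systems therefore give
$$\sup_{B_{1/4}}|\nabla^{m+1}h|\le C\|\nabla^{m+1}h\|_{H^{-m-1}(B_{1/2})}\le C\big(E(r)+\eta(r)M(r)\big).$$
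Compare $u$ with the Taylor polynomial of $h$. For $\theta\le1/4$ we obtain
$$E(\theta r)\le C\theta^{m+1}E(r)+C\theta^{-n/2}\eta(r)M(r).$$
Fix $\theta$ with $C\theta\le1/2$. From now on constants may depend on $\theta$.

Given a small $\rho$, let $r_l=\theta^l\rho$, and write $E_l,M_l,\eta_l,T_l$ for the values at $r_l$. Let $b_{l,j}$ be the part of $T_l$ of degree $j$, and put $S_l=\sum_j\|b_{l,j}\|r_l^j$. Then $M_l\le S_l+E_l$, and
$$E_{l+1}\le\tfrac12\theta^mE_l+C\eta_lM_l,\tag{6}$$
$$\sum_j\|b_{l+1,j}-b_{l,j}\|r_l^j\le C_1E_l,\qquad C_1\ge1.\tag{7}$$
Inequality (7) follows from (2), because $T_{l+1}-T_l$ is the projection of $\varphi(x+\cdot)-T_l$ on $B_{r_{l+1}}$. By the Dini condition, $\sum_l\eta_l$ is finite and tends to $0$ with $\rho$.

Take $m=0$ for a moment. By (6) and (7), the quantity $S_l+2C_1E_l$ grows by a factor at most $1+C\eta_l$ at each step. So $M_l$ is bounded uniformly in $l$ and $x$. By (6), $E_l$ is then bounded by a summable sequence independent of $x$. By (7), the averages $b_{l,0}$, which are continuous in $x$, converge uniformly. Thus $\varphi$ has a continuous representative.

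**Step 3: the relative errors are summable.** Return to general $m$. Suppose that $|x-p|\le\rho$, that $S_0>0$, and that
$$\tau:=E_0/S_0+\sum_l\eta_l$$
is sufficiently small. Put $e_l=E_l/S_l$. As long as $e_l$ is below a small fixed constant, (7) gives
$$S_{l+1}\ge\theta^mS_l-C_1E_l\ge\tfrac34\theta^mS_l>0,$$
and then (6) gives $e_{l+1}\le\frac23e_l+C\eta_l$. By induction these inequalities hold for all $l$, and
$$\sum_le_l\le C\tau.\tag{8}$$

**Step 4: a single polynomial.** We show that, under the assumptions of Step 3, $\varphi$ has a $C\tau$-expansion at $x$ of degree $m$ and radius $\rho$.

Fix $j$ and put $w_l=S_l/r_l^j$. For indices $a\le a'$, let $W=\max_{a\le l\le a'}w_l$. Let $a\le l\le a'$. For $i\ge j$, summing (7) from $a$ to $l$ gives
$$\|b_{l,i}\|r_l^{i-j}\le\|b_{a,i}\|r_a^{i-j}+C_1\sum_{a\le\nu<l}e_\nu w_\nu .$$
For $i<j$, summing from $l$ to $a'$ gives
$$\|b_{l,i}\|r_l^{i-j}\le\|b_{a',i}\|r_{a'}^{i-j}+C_1\sum_{l\le\nu<a'}e_\nu w_\nu .$$
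In both cases we used $r_l^{i-j}\le r_\nu^{i-j}$ for the indices $\nu$ involved. Summing over $i$ and using (8), we get $W\le w_a+w_{a'}+C\tau W$. Hence $W\le2(w_a+w_{a'})$. Another application of (7) and (8) yields
$$\|b_{a,j}-b_{a',j}\|\le C\tau(w_a+w_{a'})\quad\text{for all }a,a'.\tag{9}$$

Next, the coefficients of $D-D_x$ are at most $\omega(\rho)$. So (4) gives
$$\|D(T_l(r_l\,\cdot))\|_{H^{-1}(B_{1/2})}\le C\big(E_l+\eta(\rho)M_l\big)\le C\tau S_l .$$
By equivalence of norms on polynomials, $\|Db_{l,j}\|\le C\tau w_l$. By finite-dimensional linear algebra, $b_{l,j}$ is within $C\tau w_l$ of a homogeneous solution of degree $j$.

We now define $Q_j$.

* If $\inf_lw_l>0$, choose $a$ with $w_a\le2\inf_lw_l$. Let $Q_j$ be a homogeneous solution within $C\tau w_a$ of $b_{a,j}$.
* If $\inf_lw_l=0$, put $Q_j=0$. In this case $\|b_{a,j}\|\le w_a\to0$ along a sequence of indices $a$.

In either case, (9) gives
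$$\|b_{l,j}-Q_j\|r_l^j\le C\tau S_l\quad\text{for all }l .$$
Do this for each $j$. For small $\tau$ it follows that $0<S_l\le2H(r_l)$ and
$$\Big[\varphi(x+\cdot)-\sum_jQ_j\Big]_{r_l}\le E_l+C\tau S_l\le C\tau H(r_l).$$
Passing to radii between $r_{l+1}$ and $r_l$ costs a factor at most $\theta^{-m-n/2}$. This gives the expansion.

**Step 5: conclusion.** Let $k=\operatorname{ord}_p\varphi<\infty$. First take $x=p$ and an integer $m>k$. We claim that $\tau$ can be made arbitrarily small by the choice of $\rho$. Otherwise, along a fixed sequence $r_l$, we would have $S_l\le CE_l$, and hence $M_l\le CE_l$, for all large $l$. Then (6) would give $E_{l+1}\le\theta^mE_l$ for large $l$. So $M(r)=O(r^m)$, contradicting $m>k$.

Thus $\varphi$ has $\varepsilon$-expansions $(Q_j^\varepsilon)$ at $p$ for all small $\varepsilon$, with radii depending on $\varepsilon$. By (3), $k$ is an integer and is the index of the first nonzero term in each of them. Also by (3), the numbers $\|Q_k^\varepsilon\|$ are comparable to one another, uniformly in $\varepsilon$. Since
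$$\limsup_{t\to0}\,[\varphi_t-Q_k^\varepsilon]_1\le\varepsilon\|Q_k^\varepsilon\|,$$
the family $\varphi_t$ is Cauchy in $L^2(B_1)$. Its limit $P=\lim_{\varepsilon\to0} Q_k^\varepsilon$ is a nonzero homogeneous solution of degree $k$. By scaling, the convergence holds in $L^2_{\rm loc}(\mathbb R^n)$.

Now take $m=k$, $\rho=t$ and $x=p+ty$, with $|y|\le1$. Comparison with $P(y+\cdot)$ shows that $E_0=o(t^k)$ and $M_0\ge c't^k$ for some $c'>0$, uniformly in $y$. Since $S_0\ge M_0-E_0$, we have $\tau\to0$ uniformly in $y$. Step 4 and rescaling give the required expansions of $\varphi_t$. By (3), all orders near $p$ are at most $k$. ∎

By continuity and (3), a point of finite order is a zero exactly when its order is positive.

## 4. Counting zeros near a plane

In this section $D$ and $k$ are fixed. All expansions have degree $k$ and radius $1$.

**Lemma 5.** *Let $(Q_{i,j})_j$ be an $\varepsilon_i$-expansion of $u_i$ at $x_i$, with associated function $H_i$, and let $\varepsilon_i\to0$.*

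*(i) Suppose that $x_i\to x$ and that $u_i\to F$ in $L^2$ near $x$, where $F$ is a polynomial map. Then $Q_{i,j}$ converges to the part of $F(x+\cdot)$ of degree $j$.*

*(ii) Let $0<s_i\le1/2$. Along a subsequence, $u_i(x_i+s_i\,\cdot)/H_i(s_i)$ converges in $L^2(B_2)$ to*
$$G=\sum_jG_j\ne0,\qquad G_j=\lim_i\frac{s_i^jQ_{i,j}}{H_i(s_i)}.$$

*Proof.* (i) For a small fixed $r$, the numbers $H_i(r)$ are bounded, by (3). Hence $\sum_jQ_{i,j}\to F(x+\cdot)$ in $L^2(B_r)$.

(ii) The norms of the terms $s_i^jQ_{i,j}/H_i(s_i)$ sum to $1$, so these terms converge along a subsequence, and not all limits vanish. The error on $B_2$ is at most $\varepsilon_iH_i(2s_i)/H_i(s_i)\le2^k\varepsilon_i$. ∎

Call a finite set $X\subset Z(u)$ *$(\varepsilon,\delta,L)$-admissible for $u$* if:

* at each point of $X$, the map $u$ has an $\varepsilon$-expansion for which $L$ is $\delta$-good;
* $\operatorname{dist}(x-x',L)\le\varepsilon|x-x'|$ for all $x,x'\in X$.

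Its *weight* is $\operatorname{wt}(X)=\sum_{x\in X}(\operatorname{ord}_xu)^2$. Admissibility passes to subsets. Both admissibility and weight are preserved by the rescalings in Lemma 5(ii).

**Lemma 6 (collision of zeros).** *Fix $\delta>0$ and let $\varepsilon_i\to0$. Let $X_i$ be $(\varepsilon_i,\delta,L_i)$-admissible for $u_i$, with bounded cardinality. Suppose that all points of $X_i$ tend to $x$, and that $u_i\to F$ in $L^2$ near $x$, where $F\ne0$ is a polynomial map of degree at most $k$. Then*
$$\limsup_i\operatorname{wt}(X_i)\le(\operatorname{ord}_xF)^2.$$

*Proof.* Pass to a subsequence along which the weight equals its upper limit, the cardinality is a constant $\ell\ge1$, and $L_i\to L$. We use induction on $\ell$.

Put $d=\operatorname{ord}_xF$. Choose $x_i\in X_i$, with an expansion $(Q_{i,j})$ as in the definition of admissibility. By Lemma 5(i), all $\|Q_{i,j}\|$ are bounded, and $\|Q_{i,d}\|$ has a positive limit. So $\operatorname{ord}_{x_i}u_i\le d$ for large $i$. This settles the case $\ell=1$.

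Let $\ell\ge2$, and put $s_i=\operatorname{diam}X_i$. Then $s_i\to0$. Let $G$ be a limit as in Lemma 5(ii). For $j>d$,
$$\frac{s_i^j\|Q_{i,j}\|}{H_i(s_i)}\le s_i^{j-d}\,\frac{\|Q_{i,j}\|}{\|Q_{i,d}\|}\longrightarrow0 .$$
Hence $\deg G\le d$. The plane $L$ is $\delta$-good for every $G_j$, and in particular for the highest nonzero one. So the zero set of $G$ in $L_{\mathbb C}$ is bounded. Being complex algebraic, it is finite.

Along a further subsequence, the points of $(X_i-x_i)/s_i$ converge. Their limits form a set $Y\subset L\cap\overline B_1$ of diameter $1$. Group the points according to their limits. There are at least two groups, so each has fewer than $\ell$ points. Apply the induction hypothesis to each group and the rescaled maps, and then apply Lemma 3:
$$\limsup_i\operatorname{wt}(X_i)\le\sum_{y\in Y}(\operatorname{ord}_yG)^2\le\sum_{y\in Y}\big(\operatorname{ord}_y(G|_L)\big)^2\le(\deg G)^2.\tag{10}$$
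Since $\deg G\le d$, the lemma follows. ∎

**Lemma 7.** *For each $\delta>0$ there is $\varepsilon_\delta>0$ such that, for all $u$ and $L$, every $(\varepsilon_\delta,\delta,L)$-admissible set of diameter at most $1/2$ has weight at most $k^2$.*

*Proof.* Otherwise there are counterexamples $u_i,X_i,L_i$ with $\varepsilon_i\to0$ and $L_i\to L$. Each point has weight between $1$ and $k^2$. After discarding points, we may therefore assume that $2\le\#X_i\le k^2+1$.

Rescale about a point of $X_i$ by $s_i=\operatorname{diam}X_i$. Lemma 5(ii) gives a limit $G$ of degree at most $k$. As in the previous proof, $G$ has finitely many zeros in $L_{\mathbb C}$, and along a subsequence the rescaled points converge to points of $L\cap\overline B_1$. Apply Lemma 6 at each limit point. This gives (10), so $\limsup_i\operatorname{wt}(X_i)\le k^2$, a contradiction. ∎

## 5. Proof of the Theorem

Part (a) is contained in Proposition 4.

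### Part (d)

Suppose that zeros $x_i\ne p$ tend to $p$, and that $(x_i-p)/t_i\to y$, where $t_i=|x_i-p|$. The expansion of $\varphi_{t_i}$ at $(x_i-p)/t_i$ has constant term zero. By Lemma 5(i), $P(y)=0$.

By §2, the planes $L$ such that $P$ has no zero in $L\setminus\{0\}$ form a nonempty open set. Choose one from a fixed countable dense subset of $G(n,2)$. By the previous paragraph, there is an integer $\ell$ such that
$$\operatorname{dist}(x-p,L)\ge|x-p|/\ell\quad\text{for all zeros }x\in B_{1/\ell}(p).$$

This applies at every point of $Z(\varphi)$. The points that have the same pair $(L,\ell)$ and lie in a ball of diameter less than $1/\ell$ form a Lipschitz graph over a subset of $L^\perp$. Countably many such sets cover $Z(\varphi)$.

If $n=2$, the inequality shows that $p$ is an isolated zero. Since also $Z(P)=\{0\}$, parts (b) and (c) follow in that case.

Now let $\varphi$ be smooth. Choose a multi-index $I$ with $|I|=k-1$ and $\partial^IP\ne0$. Then $\partial^IP$ is a linear solution. It cannot have the form $y\mapsto(\xi\cdot y)v$, because that would force $\sigma(\xi)v=0$. So it has rank at least two. It is the differential of $\partial^I\varphi$ at $p$. Hence $p$ lies in one of the countably many smooth submanifolds
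$$\{\partial^I\varphi_a=\partial^I\varphi_b=0,\ \ d\partial^I\varphi_a\wedge d\partial^I\varphi_b\ne0\},$$
where $\varphi_a,\varphi_b$ are components of $\varphi$.

### Part (b)

Let $n\ge3$. Let $S$ be a countably $(n-2)$-rectifiable Borel set, and let $g\ge0$ be Borel. The area formula [5, §3.2] and Tonelli's theorem give
$$\int_{G(n,2)}\int_{L^\perp}\sum_{x\in S\cap(z+L)}g(x,L)\,dz\,dL=\int_S\int_{G(n,2)}g(x,L)J(T_xS,L)\,dL\,d\mathcal H^{n-2}(x).\tag{11}$$
Here $J(T,L)\in[0,1]$ is the Jacobian of the orthogonal projection $T\to L^\perp$. The number $c_n=\int J(T,L)\,dL$ is positive and independent of $T$.

Note that $t^{2-n}\mu_\varphi(p+tK)=\mu_{\varphi_t}(K)$. By scaling, we may assume that $K\subset\overline B_{1/4}$. Fix $\delta$ with $\vartheta(\delta)<c_n$.

Let $\Gamma_t$ be the set of pairs $(x,L)$ such that $x\in K$ is a zero of $\varphi_t$ and $L$ is $\delta$-good for some $\varepsilon(t)$-expansion of $\varphi_t$ at $x$. This set is Borel, being the projection of a $\sigma$-compact set of triples (point, plane, expansion). Put
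$$\nu_t(z,L)=\sum_{x\in z+L,\ (x,L)\in\Gamma_t}(\operatorname{ord}_x\varphi_t)^2 .$$
By Proposition 4 and Lemma 2, for each zero $x\in K$ the planes with $(x,L)\notin\Gamma_t$ have measure at most $\vartheta(\delta)$. So (11) gives
$$\big(c_n-\vartheta(\delta)\big)\,\mu_{\varphi_t}(K)\le\iint\nu_t(z,L)\,dz\,dL.\tag{12}$$

Every finite subset of the points counted by $\nu_t(z,L)$ is $(\varepsilon(t),\delta,L)$-admissible. By Lemma 7,
$$\nu_t\le k^2\quad\text{once }\varepsilon(t)\le\varepsilon_\delta.\tag{13}$$
Also, $\nu_t(z,L)=0$ unless $z+L$ meets $K$.

Let $t_i\to0$ and fix $(z,L)$. At most $k^2$ points are counted by $\nu_{t_i}(z,L)$. Pass to a subsequence that realizes the upper limit and along which these points converge. Lemma 6, applied at each limit point with $F=P$, gives
$$\limsup_i\nu_{t_i}(z,L)\le\sum_{x\in Z(P)\cap K\cap(z+L)}(\operatorname{ord}_xP)^2 .$$
By (13), the reverse Fatou lemma applies in (12). Using (11) for $S=Z(P)$, we obtain
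$$\big(c_n-\vartheta(\delta)\big)\limsup_i\mu_{\varphi_{t_i}}(K)\le c_n\,\mu_P(K).$$
Letting $\delta\to0$ proves the first assertion of (b).

For (1), it remains to show that $\mu_P(\overline B_1)\le\alpha k^2$. The set $Z(P)$ is the cone over $\Sigma=Z(P)\cap S^{n-1}$, which is a real algebraic set of dimension at most $n-3$. The order of $P$ is constant along open rays. Polar coordinates and the spherical Crofton formula [5, 3.2.48] give
$$\mu_P(\overline B_1)=\frac1{n-2}\int_\Sigma(\operatorname{ord}_xP)^2\,d\mathcal H^{n-3}=\frac\alpha2\int_{G(n,3)}\sum_{x\in\Sigma\cap E}(\operatorname{ord}_xP)^2\,dE .$$
To check the constant, note that a great $(n-3)$-sphere has measure $(n-2)\alpha$ and meets almost every $E$ in two points.

For almost every $E$, the map $P$ has finitely many zeros in $\mathbb P(E_{\mathbb C})$. Restriction to $E$ does not decrease orders, and antipodal points define the same projective point. By Lemma 3, the last sum is at most $2k^2$. This proves (1).

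### Part (c)

Choose $\delta$ with $\vartheta(\delta)\le c_n/2$ and $\vartheta(2\delta)<1$. Fix $t$ with $\varepsilon(t)\le\varepsilon_\delta$, and let $U=B_{t/4}(p)$. For a closed ball $K\subset\overline B_{1/4}$ of radius $r$, inequalities (12) and (13) give
$$\mu_{\varphi_t}(K)\le\frac{2\alpha}{c_n}\,k^2r^{n-2}.$$
Rescaling gives the first assertion.

Every expansion has a $2\delta$-good plane. The maps $Q/\|Q\|$ of degree at most $k$ are uniformly Lipschitz on the complex unit ball. So a sufficiently fine finite net $\mathcal L\subset G(n,2)$ contains a $\delta$-good plane for every expansion.

Let $0<s<1$, and let $X$ be a maximal $s$-separated subset of $Z(\varphi_t)\cap\overline B_{1/4}$. For each $L\in\mathcal L$, divide $L^\perp$ into cubes of diameter $\varepsilon_\delta s$. Assign to each $x\in X$ a plane $L\in\mathcal L$ that is $\delta$-good for its expansion, together with a cube containing its projection to $L^\perp$.

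Points with the same assignment form an $(\varepsilon_\delta,\delta,L)$-admissible set. By Lemma 7 there are at most $k^2$ of them. Hence $\#X\le Cs^{2-n}$, with $C$ independent of $s$. The balls $B_{2s}(x)$, $x\in X$, cover the $s$-neighbourhood of $Z(\varphi_t)\cap\overline B_{1/4}$. Its volume is therefore $O(s^2)$. This completes the proof of the Theorem. ∎

## 6. Sharpness and consequences

### Proof of the Corollary

In coordinates and a trivialization, Bär's equation has the form $\sum A_j\partial_j\varphi=F(x,\varphi)$, with smooth data and $F(x,0)=0$. So locally $|F(x,\varphi)|\le C|\varphi|$, and (N) holds.

Choose coordinates in which the metric at $p$ is Euclidean. On $B_r(p)$, Riemannian and Euclidean distances and measures differ by factors $1+o(1)$. All zeros near $p$ have finite order, and each has weight at least $1$. Thus (1) gives $\Theta^*\le k^2$.

If $u$ is harmonic, then $\varphi=du$ solves $(d+d^*)\varphi=0$. For $u=\operatorname{Re}(x_1+ix_2)^{k+1}$, the zero set of $du$ is $\{x_1=x_2=0\}$, and every zero has order $k$. So equality holds in (1).

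For the last assertion, put $\ell=k+1$ and $a=\lfloor\ell/2\rfloor$, and let $\mathsf P_\ell$ be the Legendre polynomial. The classical solid harmonic
$$u(x)=\operatorname{Re}(x_1+ix_2)^a\cdot|x|^{\ell-a}\,\mathsf P_\ell^{(a)}(x_3/|x|),\qquad x\in\mathbb R^3,$$
is a homogeneous harmonic polynomial of degree $\ell$. On the unit sphere, the first factor vanishes on $2a$ meridians and the second on $\ell-a$ parallels. At their $2a(\ell-a)$ crossings, $du=0$. Hence $du$, which has order $k$ at the origin, vanishes on at least
$$a(\ell-a)=\lfloor(k+1)^2/4\rfloor$$
lines through the origin. Viewed on $\mathbb R^n$, it vanishes on that many subspaces of codimension two. Each contributes $1$ to the density. ∎

The optimal unweighted bound for $n\ge 3$ therefore lies between $\lfloor(k+1)^2/4\rfloor$ and $k^2$. We do not determine its exact value for $k\ge2$.

### Systems of higher order

Suppose that $u\in W^{m,2}_{\rm loc}$ is vector-valued and
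$$\Big|\sum_{|I|=m}a_I\partial^Iu\Big|\le V\sum_{|I|<m}|\partial^Iu|,$$
where the $a_I$ are Dini continuous and the principal symbol is injective. Put $\varphi=(\varphi_I)=(\partial^Iu)_{|I|<m}$. This map satisfies the given inequality, together with
$$\partial_j\varphi_I=\varphi_{I+e_j}\quad(|I|\le m-2),\qquad \partial_j\varphi_{I+e_i}=\partial_i\varphi_{I+e_j}\quad(|I|=m-2).$$

Let $(v_I)$ lie in the kernel of the symbol of this first-order system at $\xi\ne0$. The first equations give $v_I=0$ for $|I|\le m-2$. The second give $v_I=\xi^Iv$ for $|I|=m-1$ and some vector $v$. Injectivity of the original symbol then gives $v=0$. So (N) holds, and the Theorem applies to the singular set $\{u=\nabla u=\dots=\nabla^{m-1}u=0\}$.

In the same way, case (D) covers weak solutions of elliptic equations and systems $\operatorname{div}(a\nabla u)=f$ with Dini coefficients. If $|f|\le V(|u|+|\nabla u|)$, take $\varphi=(u,\nabla u)$. If $|f|\le V|\nabla u|$, take $\varphi=\nabla u$. In the latter case, the critical set has upper density at most $k^2$ wherever $\nabla u$ has finite order $k$.

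For Laplace eigenfunctions on a closed smooth manifold, the vanishing order is at most $C\sqrt\lambda$ by [4]. The bound $C\lambda^{3/2}$ for the density of the singular set in [1, Theorem 3] thus becomes $C\lambda$, now with squared multiplicities.
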